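\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[]{The modulus of continuity of Dyson Brownian motions below $\beta=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove modulus of continuity estimates for $\beta$-Dyson Brownian motions with $0<\beta<2$ that are uniform in the number of particles, the layer and the initial data. Together with Wu's theorem for $\beta\geq2$, this covers every $\beta>0$. We also show that Wu's sharp moment bound holds if and only if $\beta\geq 2$, and that the optimal constant diverges as $\beta\to0$. The proof applies It\^o's formula to the half-integer quantiles of a free convolution.
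\end{abstract}
\maketitle

\section{Introduction}
Let $\beta>0$. We study the ordered solution $X_1\geq\dots\geq X_N$ of the system
\begin{equation}\label{equ:DBM}
dX_j(t)=\frac{\beta}{2}\sum_{i\neq j}\frac{dt}{X_j(t)-X_i(t)}+dB_j(t),\qquad 1\leq j\leq N,
\end{equation}
known as the $\beta$-Dyson Brownian motion. Let $\W^N=\{x\in\R^N: x_1>\dots>x_N\}$. From every starting point in the closure $\overline{\W}^N$ there is a unique strong solution for which each $(X_i-X_j)^{-1}$ is locally integrable in time \cite[Theorem 3.1]{CL}. Particles collide when $\beta<1$, but $X(t)\in\W^N$ for almost every $t$.

Put $\hat X_j(t)=X_j(t)-\E X_j(t)$ and $N_p=\E|\mathcal N|^p$, where $\mathcal N$ is a standard normal. Wu \cite[Theorem 1.1]{Wu} proved that for $\beta\geq2$, $p\geq1$, and all $N$, $j$ and starting points,
\begin{equation}\label{equ:Wu}
\E|\hat X_j(t)-\hat X_j(s)|^p\leq N_p|t-s|^{p/2},
\end{equation}
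and deduced uniform bounds on the modulus of continuity and the H\"older norms. That proof writes the law of $X$ as a log-concave perturbation of Wiener measure. It does not apply when $\beta<2$, a range that includes real symmetric matrices ($\beta=1$).

In this paper, we show that the uniform estimates hold in the whole remaining range, while the sharp constant holds nowhere in it. We use the H\"older seminorm $\|z\|_{\alpha,[a,b]}=\sup_{a\leq s<t\leq b}|z(t)-z(s)|/|t-s|^\alpha$.

\begin{theorem}\label{thm:1}
There are universal constants $C_0,C_1,C_2>0$ with the following property. Let $0<\beta<2$, let $X$ be a $\beta$-Dyson Brownian motion starting at any $x_*\in\overline{\W}^N$, and let $1\leq j\leq N$.
\begin{enumerate}[label=(\roman*)]
\item For $p\geq1$ and $s,t\geq0$,
\[
\big(\E|\hat X_j(t)-\hat X_j(s)|^p\big)^{1/p}\leq\big(\sqrt{10}\,N_p^{1/p}+C_0\beta^{-1/2}\big)|t-s|^{1/2}.
\]
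\item For $0\leq a<b$ and $K\geq0$,
\[
\PP\left(\sup_{a\leq s<t\leq b}\frac{|\hat X_j(t)-\hat X_j(s)|}{\sqrt{|t-s|\log(2(b-a)/|t-s|)}}>K+C_0\beta^{-1/2}\right)\leq C_1e^{-C_2K^2}.
\]
\item For $p>0$, $\alpha\in(0,\frac12)$ and $0\leq a<b$, with a constant depending only on $\alpha$ and $p$,
\[
\E\|\hat X_j\|_{\alpha,[a,b]}^p\leq C(\alpha,p)\,\beta^{-p/2}(b-a)^{p/2-\alpha p}.
\]
\end{enumerate}
\end{theorem}

For $\beta<2$, regularity and tightness results near the spectral edge were obtained in \cite{Lan,HZ,GXZ} for equilibrium or zero initial data, and in \cite{HXX} for data that produce a regular edge. We know of no earlier estimate in this range that is uniform in both the layer and the initial data.

It is natural to ask whether \eqref{equ:Wu} itself extends below $\beta=2$. Define the optimal constant
\[
\sigma_p(\beta)=\sup\frac{\big(\E|\hat X_j(t)-\hat X_j(s)|^p\big)^{1/p}}{|t-s|^{1/2}},
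\]
where the supremum runs over all $N$, $j$, $x_*$ and $s\neq t$. By \eqref{equ:Wu} and the case $N=1$, we have $\sigma_p(\beta)=N_p^{1/p}$ for $\beta\geq2$. By Theorem~\ref{thm:1}, $\sigma_p(\beta)$ is always finite.

\begin{theorem}\label{thm:sharp}
Let $p\geq1$.
\begin{enumerate}[label=(\roman*)]
\item For every $\beta\in(0,2)$ we have $\sigma_p(\beta)>N_p^{1/p}$. Thus \eqref{equ:Wu} holds for all $N$, $j$ and $x_*$ if and only if $\beta\geq2$.
\item There is a universal $c>0$ such that $\sigma_p(\beta)\geq c\,(\log(1/\beta))^{1/4}$ for all $\beta\in(0,1)$.
\end{enumerate}
\end{theorem}

In particular, all three bounds in Theorem~\ref{thm:1} must depend on $\beta$. We do not determine the exact growth of $\sigma_p(\beta)$ as $\beta\to0$. Our results place it between $(\log(1/\beta))^{1/4}$ and $\beta^{-1/2}$.

\subsection{Motivation and Applications}
Continuity estimates with control on the layer are a key input in the construction of the directed landscape \cite{DOV,DV}, and this motivated \cite{Wu}. We record two further results. Both hold for all $\beta>0$.

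The first locates every particle, for arbitrary initial data. For $x\in\R^N$ and $\tau>0$, let $\mu^x_\tau$ be $N$ times the free convolution of $\frac1N\sum_i\delta_{x_i}$ with the semicircle law of variance $N\tau$. Define $\gamma_j(t)$ by
\begin{equation}\label{equ:gamma}
\mu^{x_*}_{\beta t/2}\big((\gamma_j(t),\infty)\big)=j-\tfrac12,\qquad \gamma_j(0)=x_{*,j}.
\end{equation}
We write $\kappa_\beta=\beta^{1/2}+\beta^{-1/2}$.

\begin{corollary}\label{cor:rigid}
There are universal constants $C_0,C_1,C_2>0$ such that for all $\beta>0$, $x_*\in\overline\W^N$, $T>0$ and $K\geq0$,
\[
\PP\Big(\max_{j}\sup_{0\leq t\leq T}|X_j(t)-\gamma_j(t)|>(K+C_0\kappa_\beta)\sqrt T\Big)\leq C_1Ne^{-C_2K^2}.
\]
\end{corollary}

Consider the macroscopic normalization $X(2t/(\beta N))$ on a bounded time interval. For $\beta\geq1$ and bounded initial data, Huang and Xu \cite{HX} proved that all particles stay within any fixed distance of the support of the free convolution, with probability at least $1-Ce^{-(\log N)^2}$. With the same probability, Corollary~\ref{cor:rigid} keeps each particle within $O(N^{-1/2}\log N)$ of its own quantile. The exponent $-1/2$ is optimal for general data, because an isolated particle moves like a Brownian motion. Finer rigidity is known under regularity assumptions \cite{HL,AdH,AgH}.

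The second result concerns the Airy$_\beta$ line ensemble $\mathcal A^\beta$. Let $X$ start at the origin. In the normalization of \cite{Wu}, $\mathcal A^\beta$ is the limit in distribution, uniformly on compact sets, of
\begin{equation}\label{equ:edge}
\mathcal A^{\beta,N}_j(t)=N^{1/6}X_j\Big(\tfrac2\beta\big(1+tN^{-1/3}\big)\Big)-2N^{2/3}-tN^{1/3}+\tfrac{t^2}{4}.
\end{equation}
The limit exists for all $\beta>0$ \cite{GXZ,HZ}. For this ensemble the Brownian constants do survive.

\begin{proposition}\label{prop:Airy}
For all $\beta>0$, $j\geq1$, $p\geq1$ and $s,t\in\R$, we have $\E|\mathcal A_j^\beta(t)-\mathcal A_j^\beta(s)|^p\leq N_p(2|t-s|/\beta)^{p/2}$. Moreover, with universal $C_1,C_2>0$, for all $a<b$ and $K\geq0$,
\[
\PP\left(\sup_{a\leq s<t\leq b}\frac{|\mathcal A^\beta_j(t)-\mathcal A^\beta_j(s)|}{\sqrt{|t-s|\log(2(b-a)/|t-s|)}}>\sqrt{2/\beta}\,K\right)\leq C_1e^{-C_2K^2}.
\]
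\end{proposition}

This extends \cite[Corollary 1.3]{Wu} from $\beta\geq2$ to $\beta>0$. It is a direct application of the forward-backward decomposition of Lyons and Zheng \cite{LZ}. That argument relies on reversibility and does not cover general initial data.

\subsection{Idea of Proofs}
Let $f(u,x)$ be the quantile \eqref{equ:gamma} at time $u$ for the initial configuration $x$. As $r$ runs from $0$ to $t$, the process $f(t-r,X(r))$ moves from $\gamma_j(t)$ to $X_j(t)$. It is almost a martingale, because the singular drift in \eqref{equ:DBM} nearly cancels against the time derivative of $f$. To compare two times, we need bounds on the time derivatives of $\nabla f$ and of the remaining drift, uniformly over all configurations.

We compute these derivatives from Biane's description of the free convolution \cite{Bia}. The same description underlies the method of characteristics in \cite{HL,AdH,AgH,HX}, where It\^o's formula is applied to Stieltjes transforms. The derivatives contain a denominator that vanishes at the edges and cusps of $\mu^x_\tau$. However, the mass above an edge or a cusp is an integer, while our quantile sits at a half-integer. Lemma~\ref{lem:key} turns this observation into a lower bound that is valid for every configuration.

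Theorem~\ref{thm:sharp} (i) has two ingredients. For $\beta<2$, the Girsanov weight of two distant particles contains a concave potential, which makes second differences in time fluctuate more than those of a Brownian motion. We then add a large, distant cluster of particles. It turns the pair into a Dyson bridge, whose increments near the terminal time are second differences of the original pair. For $\beta=2$, Assiotis and Li \cite[Theorem A]{AL} showed that particles escaping to infinity produce the same dilation and time change.

\subsection*{Notation}
We set $k=\beta/2$ and write $D_j(x)=k\sum_{i\neq j}(x_j-x_i)^{-1}$ for the drift. The generator is $\mathcal L=\frac12\Delta+D\cdot\nabla$. The Euclidean norm is $|\cdot|$ and the $L^p$ norm is $\|\cdot\|_p$. In Section~\ref{sec:2}, $C$ is a universal constant that may change from line to line.

\section{Half-integer quantiles and the main result}\label{sec:2}
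In this section, we prove a decomposition of each layer, Theorem~\ref{thm:2}, and derive Theorem~\ref{thm:1} from it. Fix $1\leq j\leq N$. For $\tau>0$, $x\in\R^N$ and $\omega=\xi+\ii\eta$ with $\eta>0$, put
\[
g_i=\frac1{\omega-x_i},\qquad G=\sum_ig_i,\qquad S=1-\tau\sum_ig_i^2,\qquad\theta_i=\arg(\omega-x_i)\in(0,\pi).
\]
Consider the equations
\begin{equation}\label{equ:system}
\tau\sum_i|g_i|^2=1,\qquad\sum_i(\theta_i-\sin\theta_i\cos\theta_i)=\pi\big(j-\tfrac12\big).
\end{equation}
We also use the abbreviations
\[
s_i=\sin\theta_i=\eta|g_i|,\qquad m=\eta^2/\tau,\qquad w_i=\tau|g_i|^2=s_i^2/m.
\]
The first equation in \eqref{equ:system} says that $w$ is a probability vector. Since $\tau g_i^2=w_ie^{-2\ii\theta_i}$, it implies
\begin{equation}\label{equ:S}
\Im G=-\frac\eta\tau,\qquad S=2\ii\eta\sum_iw_ig_i=2\sum_iw_is_i^2+2\ii\sum_iw_is_i\cos\theta_i.
\end{equation}
In particular $\Re S>0$ and $|S|\leq2$.

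\begin{lemma}\label{lem:q}
The system \eqref{equ:system} has a unique solution $\omega(\tau,x)$, which is smooth on $(0,\infty)\times\R^N$. The number $q(\tau,x)=\omega+\tau G$ is real, and is the unique point with $\mu^x_\tau((q,\infty))=j-\frac12$. We have
\begin{equation}\label{equ:deriv}
\partial_iq=w_i,\qquad\partial_\tau q=\Re G,\qquad\partial_i\omega=\frac{2\ii\eta w_ig_i}{S},\qquad\partial_\tau\omega=\frac{\ii\eta}{\tau S}.
\end{equation}
If $x\in\overline\W^N$, then $|q(\tau,x)-x_j|\leq2N^{3/2}\sqrt\tau$.
\end{lemma}

\begin{proof}
Let $\eta(\xi)=\inf\{\eta>0:\tau\sum_i((\xi-x_i)^2+\eta^2)^{-1}\leq1\}$ and $z=\omega+\tau G$. Biane \cite{Bia} showed that $\eta(\xi)$ is continuous, that along the curve $\omega=\xi+\ii\eta(\xi)$ the map $\xi\mapsto z$ is an increasing homeomorphism of $\R$, and that $\mu_\tau^x$ has density $\eta(\xi)/(\pi\tau)$ at $z$.

Let $\pi n(\xi)$ be the left side of the second equation in \eqref{equ:system} along this curve, with $\theta_i\in\{0,\pi\}$ where $\eta(\xi)=0$. Then $n$ is continuous and vanishes for large $\xi$. It takes integer values on $\{\eta(\xi)=0\}$, which is a finite union of closed intervals and points. Put
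\[
\Lambda=\sum_i\log(\omega-x_i)+\tfrac\tau2G^2.
\]
Where $\eta(\xi)>0$, the identities $\Im G=-\eta/\tau$ and $\Re G=\eta^{-1}\sum_is_i\cos\theta_i$ give $\pi n=\Im\Lambda$. Regarding $\omega,\tau,x$ as independent variables, we have
\begin{equation}\label{equ:diff}
dz=S\,d\omega+G\,d\tau+\tau\sum_ig_i^2\,dx_i,\qquad d\Lambda=G\,dz-\tfrac12G^2\,d\tau-\sum_ig_i\,dx_i.
\end{equation}
For fixed $\tau$ and $x$, this gives $dn=-\eta\,dz/(\pi\tau)$ along the curve. Hence $n(\xi)=\mu^x_\tau((z,\infty))$, and $n$ takes the value $j-\frac12$ exactly once, at a point where $\eta>0$.

The system \eqref{equ:system} is equivalent to $\Im z=0$ and $\Im\Lambda=\pi(j-\frac12)$. The differential of $(\Im z,\Im\Lambda)$ in $\omega$ is $(\Im(S\,d\omega),\Im(GS\,d\omega))$. It is invertible because $S\neq0$ and $\Im G\neq0$. Smoothness follows from the implicit function theorem. Taking imaginary parts in the second identity of \eqref{equ:diff} gives $dq=\Re G\,d\tau+\sum_iw_i\,dx_i$. We insert this in the first identity and use $w_i-\tau g_i^2=2\ii\eta w_ig_i$ to obtain \eqref{equ:deriv}.

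Finally, the first equation in \eqref{equ:system} gives $\eta\leq\sqrt{N\tau}$ and $|q-\xi|\leq\tau|G|\leq\sqrt{N\tau}$. If $\xi-x_j\geq N^{3/2}\sqrt\tau$, then $\theta_i\leq1/N$ for all $i\geq j$. The left side of the second equation would then be at most $\pi(j-1)+1$, which is impossible. The case $x_j-\xi\geq N^{3/2}\sqrt\tau$ is symmetric.
\end{proof}

Set $f(t,x)=q(kt,x)$, so that $\gamma_j(t)=f(t,x_*)$. The following estimates are the core of the paper. We prove them at the end of the section.

\begin{proposition}\label{prop:main}
The gradient $\nabla f$ is a probability vector and $|\partial_t\nabla f|\leq3/t$. There is a smooth function $R$ on $(0,\infty)\times\R^N$ such that $(\mathcal L-\partial_t)f=R$ on $(0,\infty)\times\W^N$ and
\[
|R(t,x)|+t|\partial_tR(t,x)|\leq C\kappa_\beta\,t^{-1/2}.
\]
\end{proposition}

\begin{theorem}\label{thm:2}
Let $\beta>0$ and $x_*\in\overline\W^N$. Then $X_j=\gamma_j+U_j+A_j$, where $U_j$ and $A_j$ are continuous processes that vanish at $0$ and have the following properties.
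\begin{enumerate}[label=(\roman*)]
\item Almost surely, $|A_j(t)-A_j(s)|\leq C\kappa_\beta|t-s|^{1/2}$ for all $s,t\geq0$.
\item For all $s,t\geq0$ and every convex $\Phi:\R\to\R$,
\[
\E\,\Phi\big(U_j(t)-U_j(s)\big)\leq\E\,\Phi\big(\sqrt{10|t-s|}\,\mathcal N\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Define $A_j(t)=\int_0^tR(t-r,X(r))\,dr$ and $U_j=X_j-\gamma_j-A_j$. Let $s<t$ and $h=t-s$. By Proposition~\ref{prop:main},
\[
|A_j(t)-A_j(s)|\leq C\kappa_\beta\left(\int_0^hu^{-1/2}\,du+\int_0^\infty\!\!\int_u^{u+h}v^{-3/2}\,dv\,du\right)=6C\kappa_\beta\sqrt h.
\]
This proves (i).

Apply It\^o's formula to $f(t-r,X(r))$ on $[0,t-\varepsilon]$, recalling that $X(r)\in\W^N$ for almost every $r$. By Lemma~\ref{lem:q}, $f(\varepsilon,X(t-\varepsilon))\to X_j(t)$ as $\varepsilon\to0$. Therefore
\[
U_j(t)=\int_0^t\nabla f(t-r,X(r))\cdot dB(r).
\]
It follows that $U_j(t)-U_j(s)=\int_0^tH_r\cdot dB(r)$ with the adapted integrand
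\[
H_r=\nabla f(t-r,X(r))-\mathbf 1_{\{r<s\}}\nabla f(s-r,X(r)).
\]
Proposition~\ref{prop:main} gives $|H_r|\leq1$ for $r\geq s$, and $|H_r|\leq\min(\sqrt2,3h/(s-r))$ for $r<s$. Thus
\[
\int_0^t|H_r|^2\,dr\leq h+\int_0^\infty\min\Big(2,\frac{9h^2}{u^2}\Big)du=(1+6\sqrt2)h\leq10h.
\]
By the Dambis--Dubins--Schwarz theorem, $U_j(t)-U_j(s)$ is a Brownian motion evaluated at a stopping time bounded by $10h$. Optional stopping and Jensen's inequality give (ii).
\end{proof}

We will use the following standard chaining bound.

\begin{lemma}\label{lem:chain}
Let $U$ be a continuous process on $[a,b]$. Suppose that $\E\,\Phi(U(t)-U(s))\leq\E\,\Phi(\sqrt{10|t-s|}\,\mathcal N)$ for all $s,t$ and all convex $\Phi\geq0$. Then, with universal $C_1,C_2>0$, for all $K\geq0$,
\[
\PP\left(\sup_{a\leq s<t\leq b}\frac{|U(t)-U(s)|}{\sqrt{|t-s|\log(2(b-a)/|t-s|)}}>K\right)\leq C_1e^{-C_2K^2}.
\]
\end{lemma}

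\begin{proof}
By scaling, assume $[a,b]=[0,1]$. Taking $\Phi(y)=\cosh(\lambda y)$ and optimizing in $\lambda$ gives $\PP(|U(t)-U(s)|>y|t-s|^{1/2})\leq2e^{-y^2/20}$. Let $\Xi$ be the supremum of $|U(l2^{-n})-U((l-1)2^{-n})|/\sqrt{(n+1)2^{-n}}$ over $n\geq0$ and $1\leq l\leq2^n$. A union bound gives
\[
\PP(\Xi>K)\leq\min\Big(1,\sum_{n\geq0}2^{n+1}e^{-(n+1)K^2/20}\Big)\leq4e^{-K^2/20}.
\]
If $2^{-n_0-1}<t-s\leq2^{-n_0}$, a dyadic decomposition of $[s,t]$ yields
\[
|U(t)-U(s)|\leq2\Xi\sum_{n\geq n_0}\sqrt{(n+1)2^{-n}}\leq C\,\Xi\sqrt{(t-s)\log(2/(t-s))}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Linear choices of $\Phi$ show that $\E U_j(t)=0$. Hence $\hat X_j=U_j+(A_j-\E A_j)$. For $\beta<2$ we have $\kappa_\beta\leq3\beta^{-1/2}$, so the second term is $\frac12$-H\"older with constant $C\beta^{-1/2}$. Part (i) follows by taking $\Phi(y)=|y|^p$. Part (ii) follows from Lemma~\ref{lem:chain}. The seminorm $\|\hat X_j\|_{\alpha,[a,b]}$ is at most $C(\alpha)(b-a)^{1/2-\alpha}$ times the supremum in (ii), so integrating the tail bound gives (iii).
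\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Apply Theorem~\ref{thm:2} and Lemma~\ref{lem:chain} on $[0,T]$ with $s=0$, use $t\log(2T/t)\leq T$, and take a union bound over $j$.
\end{proof}

It remains to prove Proposition~\ref{prop:main}. The denominator $S$ in \eqref{equ:deriv} can be arbitrarily small. The next lemma uses the half-integer level to show that this happens only when $m$ is large.

\begin{lemma}\label{lem:key}
At the solution of \eqref{equ:system},
\[
m|S|\geq\tfrac12,\qquad m\geq\tfrac14,\qquad\sum_is_i^6\leq\sum_is_i^4\leq\tfrac12m|S|.
\]
\end{lemma}

\begin{proof}
By \eqref{equ:S}, $mS=2\sum_is_i^4+2\ii\sum_is_i^3\cos\theta_i$, which gives the last claim. Define
\[
e(\theta)=\theta-\sin\theta\cos\theta-\tfrac23\sin^3\theta\cos\theta=\tfrac83\int_0^\theta\sin^4u\,du.
\]
For $\theta\in[0,\pi/2]$ we have $0\leq e(\theta)\leq\frac{4\pi}3\sin^4\theta$. Also $e(\pi-\theta)=\pi-e(\theta)$. Hence $\sum_ie(\theta_i)$ lies within $\frac{4\pi}3\sum_is_i^4\leq\frac{2\pi}3m|S|$ of $\pi\mathbb Z$. The second equation in \eqref{equ:system} reads
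\[
\sum_ie(\theta_i)+\tfrac13\Im(mS)=\pi\big(j-\tfrac12\big).
\]
The right side is at distance $\pi/2$ from $\pi\mathbb Z$. Therefore $\frac\pi2\leq\frac{2\pi+1}3m|S|$, and so $m|S|\geq\frac12$. Since $|S|\leq2$, we get $m\geq\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We work in the variable $\tau=kt$. Note that $t\partial_t=\tau\partial_\tau$.

\emph{The gradient.} By \eqref{equ:deriv}, $\nabla f=w$ and
\begin{equation}\label{equ:log}
\frac{\tau|\partial_\tau\eta|}{\eta}\leq\frac1{|S|},\qquad\frac{\tau|\partial_\tau g_i|}{|g_i|}=\frac{s_i}{|S|},\qquad\frac{\tau|\partial_\tau w_i|}{w_i}\leq1+\frac{2s_i}{|S|}.
\end{equation}
Lemma~\ref{lem:key} gives
\[
\sum_i\frac{w_i^2s_i^2}{|S|^2}=\frac{\sum_is_i^6}{(m|S|)^2}\leq\frac1{2m|S|}\leq1.
\]
Since $|w|\leq1$, we conclude that $\tau|\partial_\tau w|\leq3$.

\emph{A formula for $R$.} Define
\[
P=\sum_iw_i\Re g_i=\frac{\Im S}{2\eta},\qquad Q_i=\frac{2\eta w_i^2g_i^2}{S}.
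\]
For $x\in\W^N$, the identity $g_i-g_l=(x_i-x_l)g_ig_l$ gives
\[
\sum_{i\neq l}\frac{g_i}{x_i-x_l}=\frac12\Big(G^2-\sum_ig_i^2\Big).
\]
We take imaginary parts and use $w_i=-(\tau/\eta)\Im g_i$ and \eqref{equ:S}. This yields
\[
\sum_{i\neq l}\frac{w_i}{x_i-x_l}=\Re G-\frac{\Im S}{2\eta}=\partial_\tau q-P.
\]
Next, \eqref{equ:deriv} gives
\[
\partial_iw_i=-2w_i\Re\big(g_i(\partial_i\omega-1)\big)=2w_i\Re g_i+2\Im Q_i.
\]
Hence $\frac12\Delta q=P+\sum_i\Im Q_i$. Altogether, $(\mathcal L-\partial_t)f=R$ on $\W^N$, where
\[
R=(1-k)P+\sum_i\Im Q_i.
\]
This expression is smooth for all $x\in\R^N$.

\emph{Bounds on $P$.} We have $|g_i|=s_i/\eta$ and $\eta\geq\sqrt\tau/2$, so $|P|\leq2\tau^{-1/2}$. By \eqref{equ:S}, $\sum_iw_is_i^2\leq|S|/2$. Together with \eqref{equ:log}, this gives
\[
\tau|\partial_\tau P|\leq\frac1\eta\sum_iw_is_i\Big(1+\frac{3s_i}{|S|}\Big)\leq\frac5{2\eta}\leq5\tau^{-1/2}.
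\]

\emph{Bounds on $Q_i$.} By Lemma~\ref{lem:key},
\begin{equation}\label{equ:Q}
\sum_i|Q_i|=\frac{2\sum_is_i^6}{\eta m^2|S|}\leq\frac1{\eta m}=m^{-3/2}\tau^{-1/2}\leq8\tau^{-1/2}.
\end{equation}
Differentiating $S=1-\tau\sum_ig_i^2$ and using the Cauchy--Schwarz inequality, we find
\[
\tau|\partial_\tau S|\leq1+\frac2{|S|}\sum_iw_is_i\leq1+\sqrt2\,|S|^{-1/2}.
\]
Combining this with \eqref{equ:log}, $|S|^{-1}\leq2m$ and $m\geq\frac14$, we get
\[
\frac{\tau|\partial_\tau Q_i|}{|Q_i|}\leq2+\frac8{|S|}+\frac{\sqrt2}{|S|^{3/2}}\leq Cm^{3/2}.
\]
The factor $m^{3/2}$ cancels against \eqref{equ:Q}, so $\tau\sum_i|\partial_\tau Q_i|\leq C\tau^{-1/2}$.

We have shown that $|R|+t|\partial_tR|\leq C(1+k)(kt)^{-1/2}$, which is the claimed bound.
\end{proof}

\section{Counterexamples and the Airy$_\beta$ line ensemble}\label{sec:3}
Subsections~\ref{sec:3.1} and \ref{sec:3.2} prove the two parts of Theorem~\ref{thm:sharp}. Subsection~\ref{sec:3.3} proves Proposition~\ref{prop:Airy}.

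\subsection{Failure of the Brownian constant}\label{sec:3.1}
We begin with second differences for two particles. For a standard Brownian motion, $2B(1)-B(2)$ has the law of $\sqrt2\,\mathcal N$.

\begin{lemma}\label{lem:two}
Fix $\beta>0$ and $p\geq1$. Let $X$ be the two-particle motion starting at $(0,-d)$, and let $Z=2X_1(1)-X_1(2)$. As $d\to\infty$,
\[
\E|Z-\E Z|^p=2^{p/2}N_p\big(1+pk(1-k)d^{-4}+O(d^{-5})\big).
\]
\end{lemma}

\begin{proof}
Write $\varepsilon=1/d$, $c=k(1-k)$, $W=X-X(0)$ and $\Gamma=W_1-W_2$. Let $\PP_0$ be the law under which $W$ is a standard planar Brownian motion. Let $\mathcal E=\{\sup_{[0,2]}|W|<d/4\}$. Until $|W|$ reaches $d/4$, the gap $d+\Gamma$ is at least $d/2$ and the drift is $O(\varepsilon)$. Hence $\mathcal E^c$ has probability $O(\varepsilon^l)$ for every $l$, under both $\PP$ and $\PP_0$. By Theorem~\ref{thm:2} and Lemma~\ref{lem:q}, each moment of $Z$ is bounded uniformly in $d$. So $\mathcal E^c$ contributes only negligible errors below.

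By Girsanov's theorem and It\^o's formula, on $\mathcal E$,
\[
\frac{d\PP}{d\PP_0}=\big(1+\varepsilon\Gamma(2)\big)^k\exp\Big(c\int_0^2\frac{dr}{(d+\Gamma(r))^2}\Big).
\]
By Taylor expansion, this equals $M+O\big(\varepsilon^5(1+\sup_{[0,2]}|\Gamma|)^5\big)$ on $\mathcal E$, where
\[
M=\Pi_\varepsilon(\Gamma(2))-2c\varepsilon^3\big(1+k\varepsilon\Gamma(2)\big)\int_0^2\Gamma\,dr+3c\varepsilon^4\int_0^2\Gamma^2\,dr
\]
and $\Pi_\varepsilon$ is a polynomial of degree at most four with bounded coefficients.

Under $\PP_0$, the variable $Z$ is a centered Gaussian of variance $2$, and $\operatorname{Cov}(Z,\Gamma(r))=\varphi(r):=\min(r,2-r)$. Thus $\Gamma-\varphi Z/2$ is independent of $Z$. Since $\varphi(2)=0$ and $\int_0^2\varphi^2\,dr=2/3$,
\[
\E_0[M\mid Z]=a_0+a_1Z+\tfrac12c\varepsilon^4(Z^2-2),\qquad a_1=O(\varepsilon^3).
\]
Consequently, uniformly over functions $F$ that obey a fixed polynomial bound,
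\[
\E F(Z)=\E_0\big[F(Z)\big(a_0+a_1Z+\tfrac12c\varepsilon^4(Z^2-2)\big)\big]+O(\varepsilon^5).
\]
Taking $F=1$ gives $a_0=1+O(\varepsilon^5)$. Taking $F(y)=y$ gives $\nu:=\E Z=O(\varepsilon^3)$.

Now take $F(y)=|y-\nu|^p$. As functions of $\nu$, the expectations $\E_0|Z-\nu|^p$ and $\E_0[(Z^2-2)|Z-\nu|^p]$ are smooth and even, while $\E_0[Z|Z-\nu|^p]$ is smooth and odd. Replacing $\nu$ by $0$ therefore costs $O(\varepsilon^6)$. The lemma follows from $\E_0[(Z^2-2)|Z|^p]=2p\,\E_0|Z|^p$.
\end{proof}

For $\beta<2$ the correction is positive. So the convex comparison with Brownian motion in \cite[Proposition 2.9]{Wu} already fails for two particles. The next lemma allows us to convert second differences into increments.

\begin{lemma}\label{lem:bridge}
Fix $\beta>0$, $0<T_0<T$ and $x\in\W^2$. Let $\tilde X$ be the two-particle motion starting at $x$, and set
\[
Y(r)=(T-r)\,\tilde X\Big(\frac1{T-r}-\frac1T\Big).
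\]
For large $n$, put $L=\sqrt{knT}$ and $z(r)=L(1+r/T)$. Let $X$ be the motion with $n+2$ particles starting at $(L+Tx_1,L+Tx_2,0,\dots,0)$. As $n\to\infty$, the process $Y^{(n)}=(X_1-z,X_2-z)$ converges in distribution to $Y$, uniformly on $[0,T_0]$.
\end{lemma}

\begin{proof}
By It\^o's formula and a time change, $Y$ solves
\begin{equation}\label{equ:bridge}
dY=D(Y)\,dr-\frac{Y}{T-r}\,dr+dB,\qquad Y(0)=Tx.
\end{equation}
We may construct $\tilde X$ so that $B$ here is the pair $(B_1,B_2)$ that drives $(X_1,X_2)$. We will use that, in any dimension and for $y,y'$ in the Weyl chamber,
\begin{equation}\label{equ:mono}
\langle y-y',D(y)-D(y')\rangle\leq0.
\end{equation}
This holds because $D$ is the gradient of a concave function. Below, implied constants may depend on $\beta,T,T_0,x$, and $O_{\PP}(1)$ denotes a family that is tight in $n$.

Choose $\delta>0$ with $(1-\sqrt{T_0/T})^2=3\delta$. Let $\varrho$ be the minimum of $T_0$ and the first time at which $z-X_3\leq2\delta L$ or $|Y^{(n)}|\geq L^{1/4}$. All estimates below are uniform on $[0,\varrho]$. For large $n$ we have $X_2-X_3\geq\delta L$ on this interval.

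\emph{The position of the cluster.} The particles $X_3,\dots,X_{n+2}$ solve the $n$-particle equation with an extra drift that is $O(1/L)$ in each coordinate. The Euclidean norm of this drift is $O(\sqrt n/L)=O(1)$. By \eqref{equ:mono}, they stay within $O(1)$ of the $n$-particle motion that starts at the origin and has the same noise. The quantiles of that motion are at most $2\sqrt{knr}=2L\sqrt{r/T}$. Theorem~\ref{thm:2} and Lemma~\ref{lem:chain} therefore give
\begin{equation}\label{equ:cluster}
z(r)-X_3(r)\geq3\delta L-O_\PP(1).
\end{equation}

\emph{The force exerted by the cluster.} For $i\geq3$, let $g_i=(z-X_i)^{-1}$. Put $G_l=\sum_{i\geq3}g_i^l$, so that $G_l=O(L^{2-l})$. Symmetrizing over pairs $i\neq i'$ in the cluster gives
\[
\sum_{i\neq i'}\frac{g_i^2}{X_i-X_{i'}}=G_1G_2-G_3,\qquad2\sum_{i\neq i'}\frac{g_i^3}{X_i-X_{i'}}=2G_1G_3+G_2^2-3G_4.
\]
Set $u=kG_1-L/T$ and $v=kG_2$. Then $u(0)=0$, $v(0)=1/T$ and $v=O(1)$. It\^o's formula and the two identities above yield
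\begin{align*}
du&=\big(uv+O(L^{-1})\big)\,dr+k\sum_{i\geq3}g_i^2\,dB_i,\\
dv&=\big(v^2+2kuG_3+O(L^{-2})\big)\,dr+2k\sum_{i\geq3}g_i^3\,dB_i.
\end{align*}
The two martingales have quadratic variations $O(L^{-2})$ and $O(L^{-4})$. Doob's and Gr\"onwall's inequalities give first $u=O_\PP(L^{-1})$, and then $v=(T-r)^{-1}+O_\PP(L^{-2})$. Hence, uniformly for $|y|\leq L^{1/4}$,
\[
k\sum_{i\geq3}\frac1{z+y-X_i}-\frac LT=u-vy+O(y^2/L)=-\frac y{T-r}+O_\PP(L^{-1/2}).
\]

Thus $Y^{(n)}$ solves \eqref{equ:bridge} on $[0,\varrho]$ with an extra drift of size $O_\PP(L^{-1/2})$. By \eqref{equ:mono}, $\sup_{[0,\varrho]}|Y^{(n)}-Y|\to0$ in probability. Together with \eqref{equ:cluster}, this shows that $\PP(\varrho<T_0)\to0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (i)]
Apply Lemma~\ref{lem:bridge} with $x=(0,-d)$ and $T>1$, at the times $s=T-1$ and $t=T_0=T-\frac12$. The increments $Y_1^{(n)}(t)-Y_1^{(n)}(s)$ converge in distribution to
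\[
Y_1(t)-Y_1(s)=\tfrac12\tilde X_1\big(2-\tfrac1T\big)-\tilde X_1\big(1-\tfrac1T\big).
\]
By Theorem~\ref{thm:1} (i), their centered moments of every order are bounded in $n$. By tightness their means are bounded too, so their centered $L^p$ norms converge. Each of these norms is at most $\sigma_p(\beta)/\sqrt2$, because $z$ is deterministic.

Now let $T\to\infty$, using the $L^p$ continuity given by Theorem~\ref{thm:1} (i). With $Z=2\tilde X_1(1)-\tilde X_1(2)$, we obtain $\frac12\|Z-\E Z\|_p\leq\sigma_p(\beta)/\sqrt2$. Lemma~\ref{lem:two} then gives
\[
\sigma_p(\beta)^p\geq N_p\big(1+pk(1-k)d^{-4}+O(d^{-5})\big).
\]
For $0<\beta<2$ we have $k(1-k)>0$, so the right side exceeds $N_p$ for large $d$.
\end{proof}

\subsection{Small $\beta$}\label{sec:3.2}
When $\beta$ is small, the particles are close to ordered independent Brownian motions. We let a fast cluster overtake a single particle.

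\begin{proof}[Proof of Theorem~\ref{thm:sharp} (ii)]
Since $\sigma_p\geq\sigma_1\geq N_1$, it suffices to treat $p=1$ and $\beta\to0$. Let
\[
n=\lfloor\beta^{-1/4}\rfloor,\qquad N=n+1,\qquad a_n=\sqrt{2\log n},\qquad x_*=(a_n,0,\dots,0).
\]
Let $X^0$ be the decreasing rearrangement of $N$ independent Brownian motions starting at $x_*$. It is a reflected Brownian motion in $\overline\W^N$ (see \cite{BG}). That is,
\[
dX^0=dB+\sum_{i<N}(e_i-e_{i+1})\,d\ell_i,
\]
where $B$ is a standard Brownian motion, the $e_i$ are the coordinate vectors, and $\ell_i$ is nondecreasing and grows only when $X_i^0=X_{i+1}^0$. Let $X$ solve \eqref{equ:DBM} from $x_*$ with this $B$. Then $\langle X-X^0,e_i-e_{i+1}\rangle\,d\ell_i\geq0$, and
\[
\langle X-X^0,D(X)\rangle=k\sum_{i<l}\Big(1-\frac{X_i^0-X_l^0}{X_i-X_l}\Big)\leq\frac{kN^2}2.
\]
Hence $|X(r)-X^0(r)|^2\leq kN^2r$, which tends to zero for bounded $r$.

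The maximum of $n$ independent standard normals equals $a_n+o(1)$ in probability. Put $h=2/a_n$, so that $a_n\sqrt{1+h}=a_n+1+o(1)$. The Brownian motion that starts at $a_n$ moves by $o(1)$ during $[1,1+h]$. Therefore, in distribution,
\[
X_1(1+h)-X_1(1)\longrightarrow\max(\mathcal N,1)-\max(\mathcal N,0).
\]
The limit has atoms at $0$ and at $1$. So $\E|\hat X_1(1+h)-\hat X_1(1)|$ stays bounded away from zero. It follows that $\sigma_1(\beta)\geq c'h^{-1/2}\geq c(\log(1/\beta))^{1/4}$ for small $\beta$.
\end{proof}

\subsection{The Airy$_\beta$ line ensemble}\label{sec:3.3}

\begin{proof}[Proof of Proposition~\ref{prop:Airy}]
Let $X$ start at the origin, and put $V(\tau)=e^{-\tau/2}X(e^\tau)$ for $\tau\in\R$. This is the Dyson Ornstein--Uhlenbeck process
\[
dV=\big(D(V)-\tfrac12V\big)\,d\tau+dW,
\]
where $W$ is a standard Brownian motion. It is stationary by Brownian scaling. It is reversible because $tX(1/t)$ has the same law as $X(t)$ \cite{GY}.

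Following \cite{LZ}, fix $\tau_1<\tau_2$ and let $I$ be the integral of $D_j(V)-\frac12V_j$ over $[\tau_1,\tau_2]$. The variable $V_j(\tau_2)-V_j(\tau_1)-I$ has the law of $\sqrt{\tau_2-\tau_1}\,\mathcal N$. By reversibility, so does $V_j(\tau_2)-V_j(\tau_1)+I$. Averaging the two, we get for every convex $\Phi\geq0$
\begin{equation}\label{equ:LZ}
\E\,\Phi\big(V_j(\tau_2)-V_j(\tau_1)\big)\leq\E\,\Phi\big(\sqrt{\tau_2-\tau_1}\,\mathcal N\big).
\end{equation}

Let $\lambda_t=1+tN^{-1/3}$. By \eqref{equ:edge} and a Taylor expansion of $\sqrt{\lambda_t}$,
\[
\mathcal A_j^{\beta,N}(t)=\sqrt{\lambda_t}\,\Big[\sqrt{2/\beta}\,N^{1/6}\,V_j\big(\log(2\lambda_t/\beta)\big)-2N^{2/3}\Big]+O(N^{-1/3}),
\]
uniformly for bounded $t$. So the expression in brackets also converges in distribution to $\mathcal A_j^\beta$. Since $N^{1/3}\log(\lambda_t/\lambda_s)\to t-s$, Fatou's lemma and \eqref{equ:LZ} give
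\[
\E\,\Phi\big(\mathcal A_j^\beta(t)-\mathcal A_j^\beta(s)\big)\leq\E\,\Phi\big(\sqrt{2|t-s|/\beta}\,\mathcal N\big)
\]
for every convex $\Phi\geq0$. The choice $\Phi(y)=|y|^p$ proves the first claim. Lemma~\ref{lem:chain}, applied to $\sqrt{\beta/2}\,\mathcal A_j^\beta$, proves the second.
\end{proof}

\end{document}
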